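\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=15.7cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The $GL(3)\times GL(2)$ shifted convolution sum]{The $GL(3)\times GL(2)$ shifted convolution sum\\ via a large sieve inequality}
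\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xi's estimate
\[\sum_{n\geq1}\lambda_1(1,n)\lambda_2(n+h)V\Big(\frac nX\Big)\ll X^{\frac{21}{22}+\varepsilon},\qquad 1\leq|h|\leq X,\]
for the Fourier coefficients of Hecke cusp forms on $SL(3,\bZ)$ and $SL(2,\bZ)$. An elementary inequality of large sieve type takes the place of Deligne's theorem, $\ell$-adic sheaves and arithmetic exponent pairs. The only estimates over finite fields that we quote are the one-variable bounds of Hasse and Weil.
\end{abstract}

\maketitle

\section{Introduction}

The sum $\sum_{n\leq X}\alpha(n)\beta(n+h)$ measures whether two multiplicative sequences remain correlated after an additive shift $h\neq0$. For coefficients of automorphic forms, power savings are known in the following cases, among others:
\begin{itemize}
\item two $GL(2)$ cusp forms, with applications to subconvexity \cite{DFI93};
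\item the ternary divisor function against a $GL(2)$ cusp form or against the divisor function $\tau$ \cite{Pi95,To16};
\item a $GL(3)$ cusp form against $\tau$ \cite{BL25,HL26}.
\end{itemize}

Our subject is the case of a $GL(3)$ cusp form against a $GL(2)$ cusp form. Let $\lambda_1(m,n)$ be the normalized Fourier coefficients of a Hecke--Maass cusp form $\pi_1$ for $SL(3,\bZ)$, and $\lambda_2(n)$ those of a holomorphic or Maass Hecke cusp form $\pi_2$ for $SL(2,\bZ)$. Fix a smooth function $V$ on $\bR$ supported in $[1,2]$, and put
\[\sD_h(X)=\sum_{n\geq1}\lambda_1(1,n)\lambda_2(n+h)V\Big(\frac nX\Big).\]
The trivial bound is $X^{1+\varepsilon}$. Munshi \cite{Mu13} obtained the first power saving by running Jutila's circle method \cite{Ju92} with moduli that are products of two primes. His exponent, as corrected in \cite{Xi18}, is $\frac{25}{26}$. Leung \cite{Le22} later recovered it without Jutila's method. The best exponent known to us is the following one, due to Xi \cite{Xi18}.

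\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. Uniformly for $1\leq|h|\leq X$,
\[\sD_h(X)\ll_{\varepsilon,\pi_1,\pi_2,V}X^{\frac{21}{22}+\varepsilon}.\]
\end{theorem}

The purpose of this paper is to give a simpler proof. In the existing arguments, Voronoi summation produces a two-variable exponential sum, and Cauchy's inequality leads to the correlation of two such sums attached to different moduli. One then needs square-root cancellation in this correlation, together with a list of its degenerate cases. Munshi uses the theorems of Adolphson--Sperber \cite{AS89} and Bombieri--Sperber \cite{BS95}. Xi takes moduli without large prime factors, and uses Kloosterman sheaves, the $\ell$-adic Fourier transform and the arithmetic exponent pairs of \cite{WX21}. For the divisor function, Hu and L\"u \cite{HL26} recently reached the exponent $\frac{21}{22}$ with the correlation estimates of Blomer and Li \cite{BL25}, which come from \cite{BS95}. All these estimates rest on Deligne's work.

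We never estimate such a correlation. We keep Munshi's moduli $q=pk$, with primes $p\asymp X^{2/11}$ and $k\asymp X^{4/11}$, and take absolute values over the residues modulo $k$. What remains is a large sieve problem for the fractions $c/k$, in which the coefficients carry a twist of period $p$ that varies with $k$. Lemma \ref{lm:largesieve}, the new ingredient, solves this problem using the Fej\'er kernel and Parseval's identity. Its proof involves no sum modulo $p$ with two different values of $k$, because a nonzero integer of the relevant size is divisible by at most one of the primes $k$.

We quote the two Voronoi formulae, the bounds of Rankin--Selberg and Wilton, Weil's bound for Kloosterman sums, and Hasse's bound for elliptic curves. The last two have elementary proofs by Stepanov's method.

\subsection*{Notation and convention}
We put $\ue(x)=\exp(2\pi ix)$. A star restricts a sum to reduced residue classes, and $\bar a$ is the inverse of $a$ to the modulus in question. The Kloosterman sum is
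\[S(a,b;q)=\sumstar_{x\md q}\ue\Big(\frac{ax+b\bar x}{q}\Big).\]
The $\ell^2$-norm of a sequence $u$ is $\|u\|$. The exponent $\varepsilon>0$ is arbitrarily small and $A>0$ is arbitrarily large, and both may change from line to line. Implied constants are absolute in Section \ref{sec:sieve}. Elsewhere they may depend on $\varepsilon,A,\pi_1,\pi_2,V$ and on the number $\eta$ fixed in Section \ref{sec:circle}.

\section{Background on automorphic forms}

Let $\alpha_1,\alpha_2,\alpha_3$ be the Langlands parameters of $\pi_1$. Set
\[\gamma_\ell(s)=\frac{\pi^{-3s-\frac32}}{2}\prod_{j=1}^3\frac{\Gamma(\frac{1+s+\alpha_j+\ell}{2})}{\Gamma(\frac{-s-\alpha_j+\ell}{2})}\quad(\ell=0,1),\qquad\gamma_\pm=\gamma_0\mp i\gamma_1.\]
Since $|\mathrm{Re}\,\alpha_j|<\frac12$ by \cite{JS81}, the functions $\gamma_\pm$ are holomorphic for $\mathrm{Re}\,s\geq-\frac12$, with polynomial growth in vertical strips. The Mellin transform $\widetilde V(s)=\int_0^\infty V(x)x^{s-1}\ud x$ is entire and decays rapidly in vertical strips. Hence
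\begin{equation}\label{eq:G}
G_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)\widetilde V(-s)\,\ud s
\end{equation}
is independent of $\sigma\geq-\frac12$, and $G_\pm(y)\ll y^{-A}$.

\begin{lemma}[Miller--Schmid \cite{MS06}, Goldfeld--Li \cite{GL06}]\label{lm:V3}
If $(a,q)=1$, then
\[\sum_{m\geq1}\lambda_1(1,m)\ue\Big(\frac{am}q\Big)V\Big(\frac mX\Big)
=q\sum_\pm\sum_{d\mid q}\sum_{m\geq1}\frac{\lambda_1(m,d)}{dm}S\Big(\bar a,\pm m;\frac qd\Big)G_\pm\Big(\frac{Xd^2m}{q^3}\Big).\]
\end{lemma}

If $\pi_2$ is holomorphic of weight $\kappa$, put $\cJ_+=2\pi i^\kappa J_{\kappa-1}$ and $\cJ_-=0$. If $\pi_2$ is a Maass form of eigenvalue $\frac14+r^2$ and parity $\epsilon_2=\pm1$, put
\[\cJ_+=\frac{-\pi}{\sin(\pi ir)}(J_{2ir}-J_{-2ir}),\qquad\cJ_-=4\epsilon_2\cosh(\pi r)K_{2ir}.\]
At level one $r$ is real and nonzero, so these Bessel kernels are bounded on $(0,\infty)$.

\begin{lemma}[{\cite[Theorem A.4]{KMV02}}]\label{lm:V2}
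If $(a,q)=1$ and $W\in C_c^\infty(0,\infty)$, then
\[\sum_{n\geq1}\lambda_2(n)\ue\Big(-\frac{an}q\Big)W(n)=\frac1q\sum_\pm\sum_{n\geq1}\lambda_2(n)\ue\Big(\pm\frac{\bar an}q\Big)H_\pm\Big(\frac n{q^2}\Big),\]
where $H_\pm(z)=\int_0^\infty W(y)\cJ_\pm(4\pi\sqrt{yz})\,\ud y$.
\end{lemma}

When $W$ is supported in $[Y/2,4X]$ and $y^jW^{(j)}(y)\ll_j1$, one has
\begin{equation}\label{eq:H}
H_\pm(z)\ll X(1+zY)^{-A}.
\end{equation}
Indeed, let $\nu=\kappa-1$ or $2ir$. By Bessel's equation, the operator $f\mapsto(yf')'-\nu^2f/(4y)$ multiplies $\cJ_\pm(4\pi\sqrt{yz})$ by $\mp4\pi^2z$. This operator is formally self-adjoint, and its $j$-th power sends $W$ to a function that is $O_j(Y^{-j})$.

We also need the Rankin--Selberg estimates (see \cite[Remark 12.1.8]{Go06}) and Wilton's bound (see \cite{Wi29} and \cite{HM06}).

\begin{lemma}\label{lm:RS}
For $Z\geq1$,
\[\sum_{d^2m\leq Z}|\lambda_1(m,d)|^2=\sum_{d^2m\leq Z}|\lambda_1(d,m)|^2\ll Z^{1+\varepsilon},\qquad\sum_{n\leq Z}|\lambda_2(n)|^2\ll Z^{1+\varepsilon}.\]
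\end{lemma}

\begin{lemma}\label{lm:Wilton}
For $Z\geq1$ and uniformly in $\alpha\in\bR$,
\[\sum_{n\leq Z}\lambda_2(n)\ue(\alpha n)\ll Z^{\frac12+\varepsilon}.\]
\end{lemma}

\section{Exponential sums and a large sieve inequality}\label{sec:sieve}

\subsection{The bounds of Weil and Hasse}
Both of the following can be found in \cite[Chapter 11]{IK04}. Weil's bound gives
\begin{equation}\label{eq:Weil}
|S(a,b;q)|\leq\tau(q)\sqrt q\qquad\text{if }(a,q)=1.
\end{equation}
Hasse's bound states that, for an odd prime $p$ and $g\in\bF_p[y]$ of degree three,
\begin{equation}\label{eq:Hasse}
\Big|\sum_{y\md p}\Big(\frac{g(y)}p\Big)\Big|\leq2\sqrt p.
\end{equation}
We allow $g$ to have a repeated root, since the sum is then $0$ or $\pm1$.

\subsection{A sum in two variables}
Fix a prime $p\nmid2h$. For $p\nmid k$, define
\begin{equation}\label{eq:T}
T_k(n,m)=\frac1p\,\sumstar_{a\md p}\ \sumstar_{b\md p}\ue\Big(\frac{\bar k(ha+(n+\bar b)\bar a+mb)}p\Big).
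\end{equation}
We need only two mean square properties of this sum. The first is a special case of \cite[Lemma 2.10]{HL26}. The second comes from the familiar link between a second moment over additive characters and point counts on fibres, as used by Hooley \cite{Ho82}.

\begin{lemma}\label{lm:T}
{\rm(i)} The $p\times p$ matrix $(T_k(n,m))_{n,m\md p}$ has operator norm at most $\sqrt p$.

{\rm(ii)} For all integers $n$ and $m$,
\[\sumstar_{k\md p}|T_k(n,m)|^2\ll p.\]
\end{lemma}

\begin{proof}
(i) The matrix $pT_k$ is the product of the three matrices
\[\big(\ue(\bar k(ha+n\bar a)/p)\big)_{n,a},\qquad\big(\ue(\bar k\bar a\bar b/p)\big)_{a,b},\qquad\big(\ue(\bar kmb/p)\big)_{b,m}.\]
Up to permutations and unimodular column factors, each is a submatrix of the Fourier matrix $(\ue(xy/p))_{x,y}$. So each has norm at most $\sqrt p$.

(ii) For $z\in\bF_p$, let $\rho(z)$ count the pairs $a,b\in\bF_p^\times$ with $ha+(n+\bar b)\bar a+mb=z$, that is,
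\[ha^2+(mb-z)a+n+\bar b=0.\]
This quadratic in $a$ has the root $a=0$ for at most one $b$. Putting $y=\bar b$ and multiplying the discriminant by $y^2$, we get
\[\rho(z)=p+\sum_{y\md p}\Big(\frac{(m-zy)^2-4hy^2(n+y)}p\Big)+O(1)=p+O(\sqrt p)\]
by \eqref{eq:Hasse}, because $p\nmid4h$. Now $pT_k(n,m)=\sum_z(\rho(z)-p)\ue(\bar kz/p)$. By Parseval's identity, the sum in (ii) is at most $p^{-1}\sum_z(\rho(z)-p)^2\ll p$.
\end{proof}

\subsection{A large sieve inequality with varying twists}
The next lemma is the source of the power saving. Its proof starts from the convolution device of Davenport and Halberstam \cite{DH66} for the classical large sieve.

\begin{lemma}\label{lm:largesieve}
Suppose that $1\leq N<p/2$ and $pK\leq M\leq K^2/4$, where $K\geq1$. Let $\sK$ be a set of primes in $(K,2K]$. For every complex sequence $u$ supported on $|m|\leq M$,
\begin{multline}\label{eq:largesieve}
\sum_{k\in\sK}\ \sumstar_{c\md k}\bigg(\sum_{|n|\leq N}\Big|\sum_mu(m)T_k(n,m)\ue\Big(\frac{cm}k\Big)\Big|^2\bigg)^{\frac12}\\
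\ll K\big(K^2N+K\sqrt{pMN}\big)^{\frac12}\|u\|.
\end{multline}
\end{lemma}

\begin{proof}
Throughout, $x$ and $y$ run over $0,1,\dots,p-1$. Put
\[R_k(x,y)=\sum_{|n|\leq N}T_k(n,x)\overline{T_k(n,y)}.\]
The integers $|n|\leq N$ are distinct modulo $p$, so the matrix $R_k$ has norm at most $p$ by Lemma \ref{lm:T}(i). Its rank is at most $3N$. Since $p<K$, each class modulo $p$ contains $O(K/p)$ elements of $\sK$, and the zero class contains none. Using also Lemma \ref{lm:T}(ii), we obtain
\begin{equation}\label{eq:R}
\sum_{x,y}|R_k(x,y)|^2\leq3Np^2,\qquad\sum_{k\in\sK}R_k(x,x)\ll KN.
\end{equation}

Let $L=\lceil M/p\rceil$, so that $K\leq L\leq2M/p\leq K^2$. Consider the Fej\'er kernel
\[F(\theta)=\sum_{|l|<2L}f_l\,\ue(l\theta),\qquad f_l=1-\frac{|l|}{2L}.\]
It satisfies $0\leq F(\theta)\ll L/(1+L^2\theta^2)$ for $|\theta|\leq\frac12$. The fractions $pc/k$ with $k\in\sK$ and $c$ a reduced class modulo $k$ are $(2K)^{-2}$-spaced modulo $1$. Hence, for all $\theta$,
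\begin{equation}\label{eq:spacing}
\sum_{k\in\sK}\ \sumstar_{c\md k}F\Big(\frac{pc}k-\theta\Big)\ll L+K^2\ll K^2.
\end{equation}
Split $u$ into classes modulo $p$ by setting
\[U_x(\theta)=\sum_{|l|\leq L}\frac{u(x+pl)}{f_l}\ue(l\theta),\qquad U(\theta)=\Big(\sum_x|U_x(\theta)|^2\Big)^{\frac12}.\]
Then $\int_0^1U(\theta)^2\ud\theta\leq4\|u\|^2$, and
\[\sum_mu(m)T_k(n,m)\ue\Big(\frac{cm}k\Big)=\int_0^1F\Big(\frac{pc}k-\theta\Big)\sum_xT_k(n,x)\ue\Big(\frac{cx}k\Big)U_x(\theta)\,\ud\theta.\]
We apply Minkowski's inequality to the norm in $n$, and then Cauchy's inequality in $(k,c)$ together with \eqref{eq:spacing}. This bounds the left side of \eqref{eq:largesieve} by
\begin{equation}\label{eq:afterCauchy}
\ll K\int_0^1\Omega(\theta)^{\frac12}\ud\theta,
\end{equation}
where
\[\Omega(\theta)=\sum_{k\in\sK}\sum_{c\md k}F\Big(\frac{pc}k-\theta\Big)\sum_{|n|\leq N}\Big|\sum_xT_k(n,x)\ue\Big(\frac{cx}k\Big)U_x(\theta)\Big|^2.\]
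Here the class $c=0$ has been added by positivity. Expanding $F$ and the square, and summing over $c$, we find
\[\Omega(\theta)=\sum_{x,y}U_x(\theta)\overline{U_y(\theta)}\sum_{|l|<2L}f_l\,\ue(-l\theta)\sum_{\substack{k\in\sK\\k\mid x-y+pl}}kR_k(x,y).\]

The terms with $x-y+pl=0$ have $x=y$ and $l=0$. By \eqref{eq:R} they contribute $O(K^2NU(\theta)^2)$. Write the other terms as $\sum_{x,y}U_x(\theta)\overline{U_y(\theta)}E_{x,y}(\theta)$, and put $E(\theta)=(\sum_{x,y}|E_{x,y}(\theta)|^2)^{1/2}$. By Cauchy's inequality,
\begin{equation}\label{eq:Omega}
\Omega(\theta)\ll\big(K^2N+E(\theta)\big)U(\theta)^2.
\end{equation}
In $E_{x,y}$ we have $0<|x-y+pl|<2pL\leq K^2$, so each $l$ occurs with \emph{at most one} prime $k\in\sK$. Each $k$ occurs with $O(L/K)$ values of $l$. Parseval's identity and \eqref{eq:R} therefore give
\[\int_0^1E(\theta)^2\ud\theta\ll\frac LK\sum_{k\in\sK}k^2\sum_{x,y}|R_k(x,y)|^2\ll LK^2Np^2\ll K^2pMN.\]
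Thus $\int_0^1E(\theta)\ud\theta\ll K\sqrt{pMN}$. By \eqref{eq:Omega} and Cauchy's inequality, \eqref{eq:afterCauchy} is
\[\ll K\Big(K^2N+\int_0^1E(\theta)\,\ud\theta\Big)^{\frac12}\Big(\int_0^1U(\theta)^2\ud\theta\Big)^{\frac12},\]
which proves the lemma.
\end{proof}

\section{Applying a discrete circle method}\label{sec:circle}

\subsection{The moduli}
Fix $0<\eta<\frac1{100}$. We may assume that $X$ is large. Put
\begin{equation}\label{eq:parameters}
P=X^{\frac2{11}},\quad K=P^2,\quad Q=PK,\quad N=Q^2X^{-1+2\eta}=X^{\frac1{11}+2\eta},\quad M=QN.
\end{equation}
These parameters satisfy
\begin{equation}\label{eq:sizes}
1\leq N<P/2,\qquad 2PK\leq M\leq K^2/4.
\end{equation}
Let $\sP$ and $\sK$ consist of the primes not dividing $h$ in $(P,2P]$ and $(K,2K]$ respectively, and let
\[\sQ=\{pk:p\in\sP,\ k\in\sK\}\subset(Q,4Q].\]
As $1\leq|h|\leq X$, at most five primes above $P$ divide $h$. Consequently
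\[\varPhi:=\sum_{q\in\sQ}\varphi(q)\gg Q^2(\log X)^{-2}.\]

\subsection{The approximation}
Let $Y=X^{1-\eta}$. Choose a smooth function $W$, supported in $[Y/2,4X]$ and equal to $1$ on $[Y,3X]$, with $y^jW^{(j)}(y)\ll_j1$. (Taking $Y$ smaller than $X$ allows for shifts close to $-X$.) Define
\[\fS_1(\alpha)=\sum_{m\geq1}\lambda_1(1,m)\ue(\alpha m)V\Big(\frac mX\Big),\qquad\fS_2(\alpha)=\sum_{n\geq1}\lambda_2(n)\ue(-\alpha n)W(n),\]
and
\begin{equation}\label{eq:D*}
\sD_h^*(X)=\frac1\varPhi\sum_{q\in\sQ}\ \sumstar_{a\md q}\ue\Big(\frac{ah}q\Big)\fS_1\Big(\frac aq\Big)\fS_2\Big(\frac aq\Big).
\end{equation}
This is Jutila's approximation \cite{Ju92} with every arc shrunk to its centre. We estimate the error by his argument with Ramanujan sums, combined with the mean square over shifts noted in \cite[Section 7]{Xi18}. A related reduction to an average over shifts appears in \cite{Le22}.

\begin{lemma}\label{lm:approx}
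We have $\sD_h(X)=\sD_h^*(X)+O(X^{\frac32+\varepsilon}Q^{-1})$.
\end{lemma}

\begin{proof}
Write $\fS_1(\alpha)\fS_2(\alpha)=\sum_{|j|\leq4X}C(j)\ue(-j\alpha)$, where
\[C(j)=\sum_m\lambda_1(1,m)\lambda_2(m+j)V\Big(\frac mX\Big)W(m+j).\]
If $V(m/X)\neq0$, then $0<m+h<3X$. If also $W(m+h)\neq1$, then $X<m<X+Y$, and so $V(m/X)\ll X^{-A}$, because $V$ vanishes to infinite order at $1$. Hence $C(h)=\sD_h(X)+O(1)$.

Lemma \ref{lm:Wilton} and partial summation give $\fS_2(\alpha)\ll X^{\frac12+\varepsilon}$. By Parseval's identity and Lemma \ref{lm:RS},
\[\sum_j|C(j)|^2\ll X^{1+\varepsilon}\int_0^1|\fS_1(\alpha)|^2\ud\alpha\ll X^{2+\varepsilon},\]
whence $\sum_j|C(j)|\ll X^{\frac32+\varepsilon}$. Finally,
\[\sD_h^*(X)=C(h)+\frac1\varPhi\sum_{j\neq h}C(j)\sum_{q\in\sQ}S(h-j,0;q),\]
and the inner sum is at most $\sum_{q\leq4Q}(q,h-j)\leq4Q\tau(|h-j|)$ in absolute value.
\end{proof}

\section{Transformation of $\sD_h^*(X)$}

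Let $q=pk\in\sQ$ and $(a,q)=1$. We apply Lemma \ref{lm:V2} to $\fS_2$. For $n>N$ we have $nY/q^2\gg X^\eta$, so \eqref{eq:H} yields
\begin{equation}\label{eq:S2}
\fS_2\Big(\frac aq\Big)=\frac Xq\sum_{|n|\leq N}v_q(n)\ue\Big(\frac{n\bar a}q\Big)+O(X^{-A}).
\end{equation}
Here $v_q(\pm n)=X^{-1}\lambda_2(n)H_\pm(n/q^2)$ for $1\leq n\leq N$, and $v_q$ vanishes elsewhere.

Next we apply Lemma \ref{lm:V3} to $\fS_1$. The terms with $d^2m>M$ have $Xd^2m/q^3\gg X^{2\eta}$, and contribute $O(X^{-A})$. Since $k^2>M$, only the divisors $d=1$ and $d=p$ remain. In the remaining terms we insert \eqref{eq:G} with $s=-\frac12+it$, and obtain
\begin{equation}\label{eq:S1}
\fS_1\Big(\frac aq\Big)=\Big(\frac Xq\Big)^{\frac12}\int_\bR\sum_{d\in\{1,p\}}\sum_{m\in\bZ}u_d(m)S\Big(\bar a,m;\frac qd\Big)\frac{q^{3it}\,\ud t}{1+t^2}+O(X^{-A}).
\end{equation}
Here
\[u_d(\pm m)=\frac{1+t^2}{2\pi}\gamma_\pm(-\tfrac12+it)\widetilde V(\tfrac12-it)\frac{\lambda_1(m,d)}{m^{1/2}(Xd^2m)^{it}}\qquad(1\leq m\leq M/d^2),\]
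and $u_d$ vanishes elsewhere. The sequence $u_d$ depends on $t$, but not on $q$ or $a$. By \eqref{eq:H} and Lemma \ref{lm:RS}, uniformly in $q$ and $t$,
\begin{equation}\label{eq:norms}
\|v_q\|^2\ll NX^\varepsilon,\qquad\sum_{d\geq1}\frac{\|u_d\|^2}{d^2}\ll\sum_{d^2m\leq M}\frac{|\lambda_1(m,d)|^2}{d^2m}\ll X^\varepsilon.
\end{equation}

We substitute \eqref{eq:S2} and \eqref{eq:S1} into \eqref{eq:D*}. On opening the Kloosterman sum, the sum over $a$ becomes
\begin{equation}\label{eq:charsum}
\begin{split}
\sS(n,m;q,d)&:=\sumstar_{a\md q}\ue\Big(\frac{ha+n\bar a}q\Big)S\Big(\bar a,m;\frac qd\Big)\\
&\phantom{:}=\sumstar_{b\md{q/d}}S(h,n+d\bar b;q)\,\ue\Big(\frac{mb}{q/d}\Big).
\end{split}
\end{equation}
Put
\[\sB(q,d)=\sum_n\sum_mv_q(n)u_d(m)\sS(n,m;q,d)\]
and
\[\varSigma_1=\sum_{p\in\sP}\sum_{k\in\sK}|\sB(pk,1)|,\qquad\varSigma_2=\sum_{p\in\sP}\sum_{k\in\sK}|\sB(pk,p)|.\]
We have shown that
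\begin{equation}\label{eq:reduction}
\sD_h^*(X)\ll X^{\frac32+\varepsilon}Q^{-\frac72}\sup_{t\in\bR}(\varSigma_1+\varSigma_2)+1.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Invoking the large sieve inequality}
By \eqref{eq:charsum}, $\sS(n,m;q,1)$ is the sum of $\ue((ha+(n+\bar b)\bar a+mb)/q)$ over reduced classes $a,b$ modulo $q$. The Chinese remainder theorem gives
\[\sS(n,m;pk,1)=p\,T_k(n,m)\sumstar_{b\md k}S\big(\bar ph,\bar p(n+\bar b);k\big)\,\ue\Big(\frac{\bar pbm}k\Big),\]
where $T_k$ is the sum \eqref{eq:T} modulo $p$. The Kloosterman sum here does not involve $m$, and \eqref{eq:Weil} bounds it by $2\sqrt k$. Putting $c=\bar pb$ and applying Cauchy's inequality in $n$, we get
\[|\sB(pk,1)|\leq2p\sqrt k\,\|v_{pk}\|\sumstar_{c\md k}\bigg(\sum_{|n|\leq N}\Big|\sum_mu_1(m)T_k(n,m)\ue\Big(\frac{cm}k\Big)\Big|^2\bigg)^{\frac12}.\]
For each $p\in\sP$ we sum over $k$ by Lemma \ref{lm:largesieve}, whose hypotheses hold by \eqref{eq:sizes}. Using \eqref{eq:norms} and $M=PKN$, we conclude that
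\begin{equation}\label{eq:Sigma1}
\varSigma_1\ll X^\varepsilon P^2K^{\frac32}N^{\frac12}\big(K^2N+PK^{\frac32}N\big)^{\frac12}\ll X^\varepsilon NQ^{\frac52}\big(P^{-\frac12}+K^{-\frac14}\big).
\end{equation}

\subsection{Estimate for $\varSigma_2$}
The sequence $u_p$ is supported on $|m|\leq M/P^2=PN<k/2$, and these integers are distinct modulo $k$. We use \eqref{eq:charsum} and \eqref{eq:Weil}, and then Cauchy's inequality and Parseval's identity modulo $k$:
\[|\sB(pk,p)|\leq4\sqrt{pk}\sum_n|v_{pk}(n)|\sum_{b\md k}\Big|\sum_mu_p(m)\ue\Big(\frac{mb}k\Big)\Big|\ll X^\varepsilon Q^{\frac12}NK\|u_p\|.\]
By \eqref{eq:norms} and Cauchy's inequality, $\sum_{p\in\sP}\|u_p\|\ll X^\varepsilon P^{\frac32}$. Therefore
\begin{equation}\label{eq:Sigma2}
\varSigma_2\ll X^\varepsilon Q^{\frac12}NK^2P^{\frac32}=X^\varepsilon NQ^{\frac52}P^{-\frac12}.
\end{equation}

\subsection{Concluding Theorem \ref{thm:main}}
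Lemma \ref{lm:approx} together with \eqref{eq:reduction}, \eqref{eq:Sigma1} and \eqref{eq:Sigma2} gives
\begin{equation}\label{eq:final}
\sD_h(X)\ll\frac{X^{\frac32+\varepsilon}}Q\Big(1+\frac N{P^{1/2}}+\frac N{K^{1/4}}\Big).
\end{equation}
By \eqref{eq:parameters} we have $Q=X^{\frac6{11}}$ and $NP^{-\frac12}=NK^{-\frac14}=X^{2\eta}$. Hence $\sD_h(X)\ll X^{\frac{21}{22}+2\eta+\varepsilon}$. Since $\eta$ may be taken arbitrarily small, the theorem follows.\qed

\section{Remarks}

Our argument does not improve the exponent of \cite{Xi18}, and it leads to the same factorization $Q=Q^{1/3}\cdot Q^{2/3}$. The two factors exchange roles, however. In \cite{Xi18} the larger factor is held fixed in Cauchy's inequality, and its fourth root is saved through cancellation in complete correlation sums. Here the smaller factor is held fixed, and the same fourth root, $K^{1/4}$ in \eqref{eq:final}, is saved through Parseval's identity for $E(\theta)$.

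It matters that Lemma \ref{lm:largesieve} bounds a first moment over the fractions $c/k$. For the usual second moment, the same proof would lead to $\int_0^1E(\theta)U(\theta)^2\ud\theta$, and we would need a pointwise bound for $E$ or a fourth moment of $U$. The first moment suffices because Weil's bound controls the weight of each fraction individually.

Finally, the proof of Lemma \ref{lm:largesieve} uses the sums $T_k$ only through \eqref{eq:R}. The inequality therefore holds for any family of $p$-periodic twists satisfying those two estimates.

\begin{thebibliography}{KMV02}

\bibitem[AS89]{AS89} A. Adolphson and S. Sperber, Exponential sums and Newton polyhedra: cohomology and estimates, \emph{Ann. of Math.} \textbf{130} (1989), 367--406.

\bibitem[BL25]{BL25} V. Blomer and J. Li, A higher rank shifted convolution problem with applications to $L$-functions, arXiv:2511.03294.

\bibitem[BS95]{BS95} E. Bombieri and S. Sperber, On the estimation of certain exponential sums, \emph{Acta Arith.} \textbf{69} (1995), 329--358.

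\bibitem[DH66]{DH66} H. Davenport and H. Halberstam, The values of a trigonometrical polynomial at well spaced points, \emph{Mathematika} \textbf{13} (1966), 91--96.

\bibitem[DFI93]{DFI93} W. Duke, J. Friedlander and H. Iwaniec, Bounds for automorphic $L$-functions, \emph{Invent. Math.} \textbf{112} (1993), 1--8.

\bibitem[Go06]{Go06} D. Goldfeld, \emph{Automorphic Forms and $L$-Functions for the Group $GL(n,\bR)$}, Cambridge Univ. Press, 2006.

\bibitem[GL06]{GL06} D. Goldfeld and X. Li, Voronoi formulas on $GL(n)$, \emph{Int. Math. Res. Not.} (2006), Art. ID 86295.

\bibitem[HM06]{HM06} G. Harcos and P. Michel, The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points. II, \emph{Invent. Math.} \textbf{163} (2006), 581--655.

\bibitem[Ho82]{Ho82} C. Hooley, On exponential sums and certain of their applications, in \emph{Journ\'ees Arithm\'etiques 1980}, London Math. Soc. Lecture Note Ser. 56, 1982, 92--122.

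\bibitem[HL26]{HL26} G. Hu and G. L\"u, New bounds for $GL(3)\times GL(2)$ shifted convolution sums, arXiv:2610.20182.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[JS81]{JS81} H. Jacquet and J. Shalika, On Euler products and the classification of automorphic representations. I, \emph{Amer. J. Math.} \textbf{103} (1981), 499--558.

\bibitem[Ju92]{Ju92} M. Jutila, Transformations of exponential sums, in \emph{Proceedings of the Amalfi Conference on Analytic Number Theory}, Univ. Salerno, 1992, 263--270.

\bibitem[KMV02]{KMV02} E. Kowalski, P. Michel and J. VanderKam, Rankin--Selberg $L$-functions in the level aspect, \emph{Duke Math. J.} \textbf{114} (2002), 123--191.

\bibitem[Le22]{Le22} W. H. Leung, Shifted convolution sums for $GL(3)\times GL(2)$ averaged over weighted sets, arXiv:2210.13081.

\bibitem[MS06]{MS06} S. D. Miller and W. Schmid, Automorphic distributions, $L$-functions, and Voronoi summation for $GL(3)$, \emph{Ann. of Math.} \textbf{164} (2006), 423--488.

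\bibitem[Mu13]{Mu13} R. Munshi, Shifted convolution sums for $GL(3)\times GL(2)$, \emph{Duke Math. J.} \textbf{162} (2013), 2345--2362.

\bibitem[Pi95]{Pi95} N. Pitt, On shifted convolutions of $\zeta^3(s)$ with automorphic $L$-functions, \emph{Duke Math. J.} \textbf{77} (1995), 383--406.

\bibitem[To16]{To16} B. Topacogullari, The shifted convolution of divisor functions, \emph{Q. J. Math.} \textbf{67} (2016), 331--363.

\bibitem[Wi29]{Wi29} J. R. Wilton, A note on Ramanujan's arithmetical function $\tau(n)$, \emph{Proc. Cambridge Philos. Soc.} \textbf{25} (1929), 121--129.

\bibitem[WX21]{WX21} J. Wu and P. Xi, Arithmetic exponent pairs for algebraic trace functions and applications, \emph{Algebra Number Theory} \textbf{15} (2021), 2123--2172.

\bibitem[Xi18]{Xi18} P. Xi, A shifted convolution sum for $GL(3)\times GL(2)$, \emph{Forum Math.} \textbf{30} (2018), 1013--1027; arXiv:1703.08891.

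\end{thebibliography}

\end{document}
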